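\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\newcommand{\G}{\Gamma}
\newcommand{\me}{\mu\eta}
\newcommand{\Aut}{\operatorname{Aut}}

\title{A short proof of homology stability for $\G_{n,s}$ with respect to $s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove the theorem of Hatcher, Vogtmann and Wahl on the stable homology of the groups $\G_{n,s}$ by an inclusion-exclusion argument, which shows that two stabilization maps agree on $H_i$ after $i$ further stabilizations.
\end{abstract}

\maketitle

In \cite{HVW06} Hatcher, Vogtmann and Wahl repaired an argument of \cite{HV04} by showing that $H_i(\G_{n,s})$ does not depend on $s\ge1$ when $n\ge 2i+2$. Here $\G_{n,1}=\Aut(F_n)$, and $\G_{n,s}$ is the analogous group with $s$ basepoints. Their theorem concerns two maps $\alpha,\me\colon\G_{n,s}\to\G_{n+1,s}$, recalled below, and says that for $s\ge2$ the map $\me$ becomes a homology isomorphism in the direct limit under $\alpha$. To prove it they build a complex of spheres and arcs, show that it is contractible in the limit, identify the stabilizers and the quotient, and carry out an induction in the equivariant spectral sequence, using stability with respect to $n$ in the inductive step.

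We obtain the theorem instead from the formula
\begin{equation}\label{main}
\alpha_*^{\,i}\,(\me)_*=\alpha_*^{\,i+1}\colon\ H_i(\G_{n,s})\longrightarrow H_i(\G_{n+i+1,s}),
\end{equation}
which holds for all $n\ge0$, $i\ge 0$ and $s\ge2$. Its proof needs no connectivity theorem, spectral sequence or induction. We write down $2^{i+1}$ homomorphisms whose alternating sum is zero on $H_i$ for dimension reasons. One of them is $\alpha^{i+1}$, and a change of generators turns each of the others into $\alpha^i\me$. Stability with respect to $n$ is used only to pass from the limit to the range $n\ge2i+2$.

Other approaches to independence of $s$ are known. Hatcher and Wahl \cite{HW10} extended the result to mapping class groups of $3$-manifolds, again using highly connected complexes. In the limit it can also be deduced, by a spectral sequence, from the theorem of Djament and Vespa \cite{DV15} that $\Aut(F_n)$ has no stable homology with coefficients in a reduced covariant polynomial functor, which they prove by comparing the homology of two categories of free groups. See \cite[Section 2]{RW18} for the relation between the two statements. We use none of these results, but two ideas below are borrowed. The alternating sum is a cross effect in the sense of Eilenberg and Mac\,Lane \cite{EM54}, and our lemma is a version of the familiar fact that $H_i$ is polynomial of degree at most $i$. The use of such sums to prove stable vanishing theorems goes back to Scorichenko; see \cite[Section 2]{Dja12}, and \cite[Section 5]{Dja19} for free groups. The idea of spending one new handle for each dimension appears in the contractibility proof in \cite{HVW06}.

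\medskip

We work with graphs. Let $X$ be a finite connected graph of rank $n$ with $s\ge1$ distinct ordered marked vertices, the first called $p$ and the last $q$. Let $\G(X)$ be the group of homotopy classes of homotopy equivalences of $X$, where maps and homotopies fix the marked points. This is the group $\G_{n,s}$, by \cite[Proposition 1]{HV04}; see also \cite[Section 1.1]{CHKV16}. Since graphs are aspherical, $\G(X)$ is also the group of automorphisms, fixing all objects, of the groupoid $\Pi(X)$ of homotopy classes of paths between marked points. We multiply paths from left to right. Attaching an edge with both ends at marked points freely adjoins one generator to $\Pi(X)$.

A homotopy equivalence $X\to X'$ matching the marked points gives an isomorphism $\G(X)\cong\G(X')$. Two such isomorphisms differ by an inner automorphism, so they agree on homology. Thus we may change the graph in this way whenever it is convenient.

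The maps of \cite{HV04,HVW06} are defined by gluing a piece to a $3$-manifold and extending diffeomorphisms by the identity. On graphs they amount to extending by the identity over one new edge:
\begin{itemize}
\item $\alpha\colon\G_{n,s}\to\G_{n+1,s}$ attaches a loop at $p$.
\item $\mu\colon\G_{n,s}\to\G_{n,s+1}$ attaches an edge at $p$ by one end, and marks the free end as the new last point.
\item $\eta\colon\G_{n,s}\to\G_{n+1,s-1}$, for $s\ge2$, attaches an edge from $p$ to $q$ and unmarks $q$.
\end{itemize}
In the composition $\eta\mu$ the two new edges form a loop at $p$, so $\eta\mu=\alpha$. In the composition $\me$ we can fold the edge added by $\mu$ onto the edge added by $\eta$. The fold is a homotopy equivalence which commutes with the extended maps and takes the new marked point to $q$. Hence
\begin{itemize}
\item $\me\colon\G_{n,s}\to\G_{n+1,s}$ attaches an edge from $p$ to $q$, keeping the same marked points.
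\end{itemize}
In particular $\me$ commutes with $\alpha$. For fixed $s\ge2$ it therefore induces a map $\me\colon\G'_\infty\to\G_\infty$, where, as in \cite{HVW06}, the source and target are the direct limits under $\alpha$ of the groups $\G_{n,s}$ and $\G_{n+1,s}$ respectively.

Let us see first why \eqref{main} is enough. Both $H_i(\G'_\infty)$ and $H_i(\G_\infty)$ are identified with $\varinjlim_n H_i(\G_{n,s})$. If $[x]$ denotes the class in this limit of $x\in H_i(\G_{n,s})$, then \eqref{main} gives
\[
[(\me)_*x]=[\alpha_*^{\,i}(\me)_*x]=[\alpha_*^{\,i+1}x]=[x].
\]
So under these identifications the limit map $(\me)_*$ is the identity.

For the stable range we quote the same result that is quoted for this purpose in \cite{HVW06}, namely \cite[Theorem 4]{HV04}: \emph{the map $\alpha_*\colon H_i(\G_{n,s})\to H_i(\G_{n+1,s})$ is an isomorphism for $s\ge1$ and $n\ge2i+2$.} In this range consider the maps
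\[
H_i(\G_{n,s})\xrightarrow{\ \mu_*\ }H_i(\G_{n,s+1})\xrightarrow{\ \eta_*\ }H_i(\G_{n+1,s})\xrightarrow{\ \mu_*\ }H_i(\G_{n+1,s+1}).
\]
The composition of the first two is $\alpha_*$, so $\eta_*$ is surjective. The composition of the last two is also $\alpha_*$, since the isomorphism $\alpha_*^{\,i}$ can be cancelled from \eqref{main}, so $\eta_*$ is injective. It follows that the first map $\mu_*=\eta_*^{-1}\alpha_*$ is an isomorphism.

\medskip

The proof of \eqref{main} uses one general fact. Let a group $G$ act on a group $F$, and form the semidirect product $P=F^k\rtimes G$ for the diagonal action, with multiplication
\[
(v_1,\dots,v_k;g)(w_1,\dots,w_k;h)=\bigl(v_1\,g(w_1),\dots,v_k\,g(w_k);gh\bigr).
\]
For $S\subset\{1,\dots,k\}$ let $r_S\colon P\to P$ be the homomorphism that replaces $v_j$ by $1$ for each $j\notin S$ and leaves the other coordinates unchanged.

\begin{lemma}
If $i<k$ then $\sum_S(-1)^{|S|}(r_S)_*=0$ on $H_i(P)$.
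\end{lemma}

\begin{proof}
The bar construction $BF$ is a CW complex with a single vertex $*$, and $G$ acts on it by permuting cells. The space $EG\times_G(BF)^k$ is a $K(P,1)$, and its cells are the images of the products $\sigma\times\sigma_1\times\dots\times\sigma_k$ of a cell of $EG$ with $k$ cells of $BF$. Let $\rho_j$ be the self-map of this space that sends the $j$th $BF$ coordinate to $*$. The maps $\rho_j$ are cellular and commute, and $\prod_{j\notin S}\rho_j$ induces $r_S$ on $\pi_1$. So the sum in the lemma is induced by the cellular chain map $\prod_{j=1}^k(\rho_j-1)$.

A cell of dimension less than $k$ has $\sigma_j=*$ for some $j$. It is then fixed pointwise by $\rho_j$, so it is killed by the factor $\rho_j-1$, and hence by the product.
\end{proof}

Applying this with $G=\G_{n,s}$ and $F=F_n$ will give:

\begin{theorem}
Let $s\ge2$. Formula \eqref{main} holds for all $n,i\ge0$. Consequently $(\me)_*\colon H_i(\G'_\infty)\to H_i(\G_\infty)$ is an isomorphism for all $i$.
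\end{theorem}

By the argument given before the lemma, we then have:

\begin{corollary}
For $s\ge1$ and $n\ge2i+2$, the map $\mu$ induces an isomorphism $H_i(\G_{n,s})\cong H_i(\G_{n,s+1})$.
\end{corollary}

\begin{proof}[Proof of the theorem]
Only \eqref{main} remains to be proved. Take $k=i+1$, $G=\G(X)$ and $F=\pi_1(X,p)$, and let $Y$ be obtained from $X$ by attaching loops $t_1,\dots,t_k$ at $p$. Define $\Phi\colon P\to\G(Y)$ by letting $\Phi(v_1,\dots,v_k;g)$ act as $g$ on $\Pi(X)$ and send each $t_j$ to $t_jv_j$. This is a homomorphism, since $\Phi(v;g)\Phi(w;h)$ sends $t_j$ to $t_jv_j\,g(w_j)$.

Choose a path $c$ in $X$ from $q$ to $p$, and put $u(g)=c^{-1}g(c)\in F$ for $g\in G$. Then $u(gh)=u(g)\,g(u(h))$, so $d(g)=(u(g),\dots,u(g);g)$ defines a homomorphism $d\colon G\to P$. Let $\theta_S=\Phi\, r_S\, d\colon G\to\G(Y)$. By the lemma,
\begin{equation}\label{sum}
\sum_S(-1)^{|S|}(\theta_S)_*=0\quad\text{on } H_i(G).
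\end{equation}
Explicitly, $\theta_S(g)$ acts as $g$ on $\Pi(X)$, fixes $t_j$ for $j\notin S$, and sends $t_j$ to $t_j\,c^{-1}g(c)$ for $j\in S$. In particular $\theta_\emptyset=\alpha^k$.

Now suppose $S$ is nonempty, and choose $m\in S$. Replace the generators $t_1,\dots,t_k$ by
\[
t_mc^{-1},\qquad t_jt_m^{-1}\quad(j\in S,\ j\ne m),\qquad t_j\quad(j\notin S).
\]
The first of these is a path from $p$ to $q$, and the other $k-1$ are loops at $p$. The substitution is invertible, so they too generate $\Pi(Y)$ freely over $\Pi(X)$. Each of them is fixed by $\theta_S(g)$ for every $g$. In other words, they identify $Y$, by a homotopy equivalence that is the identity on $X$, with the graph obtained from $X$ by attaching one edge from $p$ to $q$ and $k-1$ loops at $p$, and under this identification $\theta_S$ is extension by the identity. Therefore $(\theta_S)_*=\alpha_*^{\,k-1}(\me)_*$.

The signs $(-1)^{|S|}$ of the nonempty subsets add up to $-1$. So \eqref{sum} reads $\alpha_*^{\,k}-\alpha_*^{\,k-1}(\me)_*=0$, which is \eqref{main}.
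\end{proof}

\end{document}
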